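\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ucvn}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Short proofs of rigidity for spherical hypersurfaces]{Short proofs of
topological and homotopical rigidity\\ for hypersurfaces of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z\"uhlke proved that a complete hypersurface of $\Ss^{n+1}$ ($n\ge2$) whose
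principal radii lie in an interval shorter than $\frac\pi2$ is a sphere, and he
determined the weak homotopy type of the corresponding spaces of immersions. We
give short, self-contained proofs of both theorems and of their versions for
spherical space forms.

The topological theorem follows from an open-and-closed argument about
hyperplane sections, without appeal to the convexity theorems of Hadamard,
Sacksteder or do Carmo/Warner. The homotopical theorem follows from one explicit
formula, which defines a strong deformation retraction onto the parametrized
round spheres. The proofs also show that these hypersurfaces of $\Ss^{n+1}$ are
always embedded, and they answer one of Z\"uhlke's questions.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{ucvn}
We fix $n\ge2$. Manifolds are smooth, connected and oriented, and spaces of
smooth maps carry the $C^\infty$-topology. An immersion is \emph{complete} if
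the metric that it induces is complete. We write $e=e_{n+2}$ and regard $\Ss^n$
as the equator $\Ss^{n+1}\cap e^\perp$.
\end{ucvn}

\subsection*{Topological rigidity}
By a theorem of do Carmo and Warner \cite{CW}, a closed hypersurface of
$\Ss^{n+1}$ with sectional curvatures at least $1$ is an embedded convex sphere.
Further criteria for a hypersurface to be a sphere were found by Wang/Xia
\cite{WX} and Longa/Ripoll \cite{LR}. Z\"uhlke \cite{Z} derived several of them
from one sharp condition, stated in the following terms.

\begin{dfn}[translates, principal radii]
The \emph{Gauss map} $\nu$ of an immersion $f\colon N^n\to\Ss^{n+1}$ is the unit
normal for which $\det(df(\xi_1),\dots,df(\xi_n),\nu,f)>0$ on positive bases
$(\xi_i)$. For an immersion into a spherical space form
$M=\Gamma\backslash\Ss^{n+1}$, with $\Gamma\subset\SO_{n+2}$, it is defined
through local lifts. The \emph{normal translates} of $f$ are the maps
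$f_t=\exp_f(t\nu)$, and $f^\star=f_{\pi/2}$ is its \emph{dual}. A
\emph{principal radius} is a number $\rho$, taken modulo $\pi$, whose cotangent
is a principal curvature. A smallest interval of $\R/\pi\mathbb Z$ containing
all the principal radii is denoted by $J(f)$.
\end{dfn}

\begin{thm}[topological rigidity in $\Ss^{n+1}$]\label{T:top}
Let $f\colon N^n\to\Ss^{n+1}$ be a complete immersion such that $J(f)$ has
length less than $\frac\pi2$. Then:
\begin{enumerate}
\item[(a)] $N$ is diffeomorphic to $\Ss^n$.
\item[(b)] $f_t$ is an embedding whenever $t\notin J(f)\pmod\pi$. In particular,
$f^\star$ is an embedding if $\frac\pi2\notin J(f)$.
\item[(c)] $0\notin J(f)$, so that $f$ itself is an embedding.
\end{enumerate}
\end{thm}

The hypotheses hold if $N$ is closed and $J(f)$ misses $J(f)+\frac\pi2$, because
$J(f)$ is then compact. The theorem of \cite{Z} consists of (a) and the cases
$t=0,\frac\pi2$ of (b). The condition $0\notin J(f)$ appears there as a
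hypothesis.

\begin{thm}[topological rigidity in space forms]\label{T:topM}
Let $f\colon N^n\to M^{n+1}$ be a complete immersion into a spherical space
form such that $J(f)$ has length less than $\frac\pi2$. Then $N$ has universal
cover diffeomorphic to $\Ss^n$, and:
\begin{enumerate}
\item[(a)] If $t\notin J(f)\pmod\pi$ and some point has $m$ preimages under
$f_t$, then $m\abs{\pi_1(N)}\le\abs{\pi_1(M)}$. This always applies to $f$, and
it applies to $f^\star$ if $\frac\pi2\notin J(f)$.
\item[(b)] If $f$ is an embedding and the preimage of $f(N)$ in $\Ss^{n+1}$ has
$k$ components, then $k\abs{\pi_1(N)}=\abs{\pi_1(M)}$.
\end{enumerate}
\end{thm}

The proof in \cite{Z} translates $f$ to a locally convex immersion and applies
do Carmo/Warner. It then rules out a first self-contact among the translates,
and treats a remaining case by duality. The theorem of do Carmo/Warner rests in
turn on Sacksteder's euclidean theorem \cite{Sa}; see the survey \cite{dL}, and
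see \cite{Es,Ry,Gh} for other approaches to convexity. Hypersurfaces with
principal curvatures in $[-1,1]$ are also discussed by Gromov \cite{Gr}.

We keep Z\"uhlke's first step, but prove the required convexity directly, by
showing that all hyperplane sections are connected (Lemma~\ref{L:convex}). The
idea of following sections as the hyperplane moves goes back at least to van
Heijenoort \cite{He} and do Carmo/Lima \cite{CL}. Here all hyperplanes through
one point are treated at once, so no affine chart or limiting section is needed.
The injectivity of every translate in (b) is then read off from one inner
product.

\subsection*{Homotopical rigidity}
Let $\sF(M;I)$ be the space of immersions $\Ss^n\to M$ with all principal
curvatures in $I$. For $r\in(0,\pi)$, the hypersphere of radius $r$ about $-e$
is parametrized by
\[
\iota_r\colon\Ss^n\to\Ss^{n+1},\qquad \iota_r(p)=\sin r\,p-\cos r\,e.
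\]
In the twisted products below, $(Q,g)$ is identified with $(QP,P^{-1}g)$ for
$P\in\SO_{n+1}$.

\begin{thm}[homotopical rigidity]\label{T:hom}
Let $J\subset(0,\pi)$ be an interval disjoint from $J+\frac\pi2$, and let
$r\in J$. Then
\[
\Psi\colon\SO_{n+2}\times_{\SO_{n+1}}\Diff_+(\Ss^n)\to\sF(\Ss^{n+1};\cot J),
\qquad[Q,g]\mapsto Q\circ\iota_r\circ g,
\]
is a homeomorphism onto an $\SO_{n+2}$-equivariant strong deformation retract.
\end{thm}

\begin{crl}[homotopical rigidity in space forms]\label{C:homM}
For $J$ and $r$ as above and any spherical space form
$M=\Gamma\backslash\Ss^{n+1}$, the map $\Psi$ induces a homeomorphism of
$(\Gamma\backslash\SO_{n+2})\times_{\SO_{n+1}}\Diff_+(\Ss^n)$ onto a strong
deformation retract of $\sF(M;\cot J)$.
\end{crl}

Z\"uhlke showed that these maps are weak homotopy equivalences. His proof
compares the spaces attached to different intervals in six steps, which
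distinguish open, half-open and closed intervals. Five more steps reduce the
locally convex case to a euclidean theorem from \cite{Z2}. We replace all of
this by the homotopy
\begin{equation}\label{E:H}
H_s(f)=2\,\frac{\gen{f_{2r},w}}{\abs w^2}\,w-f_{2r},\qquad
w=f_r+s\,c_f\qquad(0\le s\le1),
\end{equation}
where $c_f$ is the circumcenter of the set of centers of curvature of $f$.

The ingredients of \eqref{E:H} come from \cite{Z}. It is observed there that the
centers of curvature lie in a hemisphere, and that a M\"obius contraction
towards its pole shrinks the circles centered in it. Such a contraction is also
conjugated there by a normal translation, for a short time, to deal with closed
intervals. The conjugate is a Lie sphere transformation; see \cite{Ce}. Our
observation is that one should translate by the target radius $r$, even though
$f_r$ may be singular, and let the contraction run until it collapses $f_r$ to a
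point. The normals survive the collapse, and translating back gives a round
sphere of radius $r$.

One of the questions closing \cite{Z} asks for the homotopy type when $J$
contains $0\pmod\pi$, and whether principal curvatures of both signs can then
occur. Theorems \ref{T:top}\,(c) and~\ref{T:hom} give the answer at once.

\begin{crl}[intervals through $0$]
Let $J\subset\R/\pi\mathbb Z$ be an interval of length less than $\frac\pi2$
containing $0$, and put $J_+=J\cap(0,\frac\pi2)$, $J_-=J\cap(\frac\pi2,\pi)$.
Then $\sF(\Ss^{n+1};\cot J)$ is the disjoint union of the two open subspaces
$\sF(\Ss^{n+1};\cot J_\pm)$. Each of them is homotopy equivalent to
$\SO_{n+2}\times_{\SO_{n+1}}\Diff_+(\Ss^n)$, unless its interval is empty. \qed
\end{crl}

\subsection*{More homotopical rigidity}
For completeness we include the remaining main result of \cite{Z}. Here we use
Z\"uhlke's own deformation, up to a change of parameter, and only shorten the
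verification. Let $\sH$ be the space of immersions $\Ss^n\to\Ss^{n+1}$ whose
dual has image in some open hemisphere. Let
$\tau\colon\Ss^{n+1}\smallsetminus\{\pm e\}\to\Ss^n$ be the projection along
meridians.

\begin{thm}[homotopical rigidity II]\label{T:hom2}
The map $\bar\Psi\colon\SO_{n+2}\times_{\SO_{n+1}}\Diff_+(\Ss^n)\to\sH$,
$[Q,g]\mapsto Q\circ\iota_{\pi/2}\circ g$, is a homotopy equivalence. A homotopy
inverse is $\bar\Phi(f)=[Q_f,\tau\circ Q_f^{-1}\circ f]$, where
$Q_f\in\SO_{n+2}$ takes $-e$ to the circumcenter of $f^\star(\Ss^n)$.
\end{thm}

\subsection*{Outline of the sections}
Theorems \ref{T:top}, \ref{T:hom} and \ref{T:hom2} are proved in \S\ref{S:top},
\S\ref{S:hom} and \S\ref{S:dual}, respectively, and \S\ref{S:forms} passes to
space forms. Apart from calculus and elementary topology, we use only the Gauss
equation and the Bonnet--Myers theorem: a complete manifold with sectional
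curvatures at least $1$ is compact.

\section{Topological rigidity}\label{S:top}

Two standard formulas will be used. Let $f\colon N^n\to\Ss^{n+1}$ be an
immersion with unit normal $\nu$, and let $\xi$ be a principal direction of
radius $\rho$, so that $d\nu(\xi)=-\cot\rho\,df(\xi)$. Differentiating
$f_t=\cos t\,f+\sin t\,\nu$ gives
\begin{equation}\label{E:dft}
df_t(\xi)=\frac{\sin(\rho-t)}{\sin\rho}\,df(\xi).
\end{equation}
For $x\in\Ss^{n+1}$, the Hessian of the height function $\gen{f,x}$ has
eigenvalues
\begin{equation}\label{E:hess}
\kappa_i\gen{\nu,x}-\gen{f,x}\qquad(i=1,\dots,n),
\end{equation}
where the $\kappa_i$ are the principal curvatures.

The first lemma is the strictly convex case of the theorem of do Carmo/Warner.

\begin{lem}[global convexity]\label{L:convex}
Let $N^n$ be closed, and let $u\colon N\to\Ss^{n+1}$ be an immersion whose
principal curvatures with respect to a unit normal $v$ are positive. Then
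\begin{equation}\label{E:uv}
\gen{u(q),v(p)}>0\qquad\text{for all }p\ne q\text{ in }N.
\end{equation}
\end{lem}

\begin{proof}
For $x\in\Ss^{n+1}$ put $h_x=\gen{u,x}$ and $Z_x=h_x^{-1}(0)$. If $q\in Z_x$ is
a critical point of $h_x$, then $x=\pm v(q)$, so the Hessian at $q$ is definite
by \eqref{E:hess} and $q$ is isolated in $Z_x$. Thus the compact set $Z_x$ has
finitely many components, each of which is such a point or a regular
hypersurface of $N$.

Each component $C$ has arbitrarily small compact neighborhoods $U$ such that
$Z_y\cap U$ is connected or empty for all $y$ near $x$:
\begin{itemize}
\item If $C$ is regular, take $U\cong C\times[-\varepsilon,\varepsilon]$ with
$h_x$ as second coordinate. For $y$ near $x$, the function $h_y$ increases
strictly and changes sign along each segment. So $Z_y\cap U$ is a graph over
$C$.
\item If $C$ is a point, say a local minimum, take a coordinate ball $U$ such
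that $h_x$ has positive definite coordinate Hessian on $U$ and is positive on
$\partial U$. Both properties persist for $h_y$. So $Z_y\cap U$ is empty, a
point, or the boundary of a convex body in $\R^n$, which is connected as
$n\ge2$.
\end{itemize}
Choose these neighborhoods $U_1,\dots,U_k$ pairwise disjoint. For $y$ near $x$
they cover $Z_y$, by compactness of $N$. Hence the components of $Z_y$ are
exactly the nonempty sets $Z_y\cap U_i$.

Now fix $p\in N$ and consider the compact space
\[
W=\{(x,q)\in\Ss^{n+1}\times N:\ p,q\in Z_x\}.
\]
By the preceding paragraph, whether $p$ and $q$ lie in the same component of
$Z_x$ is a locally constant function of $(x,q)\in W$. But $W$ is connected,
since it projects onto $N$ and the fibers are spheres of dimension at least
$n-1\ge1$. As $W$ contains pairs with $q=p$, every $Z_x$ containing $p$ is
connected.

For $x=v(p)$ the point $p$ is isolated in $Z_x$, so $Z_x=\{p\}$. Therefore $h_x$
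has constant sign on the connected set $N\smallsetminus\{p\}$. The sign is
positive near $p$, by \eqref{E:hess}.
\end{proof}

\begin{lem}[convex translates]\label{L:translate}
Let $f\colon N^n\to\Ss^{n+1}$ be a complete immersion whose principal radii lie,
modulo $\pi$, in $[\alpha,\beta]\subset(a,a+\frac\pi2)$. Put $u=f_a$ and
$v=f_{a+\pi/2}$. Then $N$ is closed, $u$ is an immersion with unit normal $v$,
and \eqref{E:uv} holds. Moreover, some $c\in\Ss^{n+1}$ satisfies
$\gen{f_t,c}>0$ on $N$ for all $t\in[a,a+\frac\pi2]$.
\end{lem}

\begin{proof}
Applying \eqref{E:dft} to an orthonormal basis of principal directions shows
that $\abs{du(\xi)}\ge\sin(\alpha-a)\abs{df(\xi)}$ for every tangent vector
$\xi$. So $u$ is a complete immersion. By the same formula, $v$ is normal to $u$
and the corresponding principal curvatures are $\cot(\rho-a)>0$. The sectional
curvatures of $u$ therefore exceed $1$. Hence $N$ is closed and
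Lemma~\ref{L:convex} applies.

Suppose that $y+z=0$, where $y=\sum a_iu(p_i)$ and $z=\sum b_jv(q_j)$ are finite
sums with nonnegative coefficients. By \eqref{E:uv} we have $\gen{y,z}\ge0$, so
$y=z=0$. Pairing $y$ with $v(q)$ and $z$ with $u(q)$, for a point $q$ different
from all $p_i$ and $q_j$, shows that every coefficient vanishes. Thus the
compact convex hull of $u(N)\cup v(N)$ misses the origin, and there is a unit
vector $c$ with $\gen{u,c}>0$ and $\gen{v,c}>0$ on $N$. Finally,
$f_t=\cos(t-a)\,u+\sin(t-a)\,v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
Lift the closure of $J(f)$ to an interval $[\alpha,\beta]\subset\R$.
Lemma~\ref{L:translate} applies for every $a$ in the nonempty interval
$(\beta-\frac\pi2,\alpha)$. In particular $N$ is closed, so $\alpha$ and $\beta$
are principal radii and $J(f)=[\alpha,\beta]\pmod\pi$.

(a) We project along meridians, as in \cite{WX}. Since $\gen{v,c}>0$, the
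immersion $u$ avoids $\pm c$ and is transverse to the meridians joining these
points. Its projection to the equator $\Ss^{n+1}\cap c^\perp$ is thus a local
diffeomorphism. It is a covering because $N$ is closed, and a diffeomorphism
because $\Ss^n$ is simply connected.

(b) By \eqref{E:dft}, $f_t$ is an immersion. As $f_{t+\pi}=-f_t$, we may assume
that $t<\alpha\le\beta<t+\pi$. Then $(\beta-\frac\pi2,\alpha)$ meets
$(t,t+\frac\pi2)$, and we take $a$ in both intervals. Now
$f_t=\cos\theta\,u-\sin\theta\,v$ with $\theta=a-t\in(0,\frac\pi2)$. For
$p\ne q$, inequality \eqref{E:uv} gives
\begin{multline*}
\gen{f_t(p)-f_t(q),\,u(p)-u(q)}\\
=\cos\theta\,\abs{u(p)-u(q)}^2
+\sin\theta\,\big(\gen{u(q),v(p)}+\gen{u(p),v(q)}\big)>0.
\end{multline*}
So $f_t$ is injective, hence an embedding.

(c) Suppose that $0\in J(f)$. Since $0$ is not a principal radius, we can choose
the lift so that $-\frac\pi2<\alpha<0<\beta<\frac\pi2$. Then no principal
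curvature vanishes, and $\gen{f,c}>0$ by Lemma~\ref{L:translate}. At a minimum
of $\gen{f,c}$, formula \eqref{E:hess} gives
$\kappa_i\gen{\nu,c}\ge\gen{f,c}>0$ for all $i$. The principal curvatures
therefore have a common sign at that point, and hence on all of $N$. This
contradicts $\cot\alpha<0<\cot\beta$.
\end{proof}

\section{Homotopical rigidity}\label{S:hom}

We first recall how to choose a hemisphere continuously. Let
$X\subset\Ss^{n+1}$ be a nonempty compact subset of an open hemisphere, and let
$m\ne0$ be the point of its convex hull nearest to the origin. Then
$\gen{x,m}\ge\abs m^2$ on the convex hull, so $X$ lies in the open hemisphere
about $c(X)=m/\abs m$. This point is the \emph{circumcenter} of $X$. It is
equivariant under rotations, and continuous for the Hausdorff distance. Indeed,
if $X'$ is within $\delta$ of $X$, then $\gen{m',m}\ge\abs m^2-\delta$ and
$\gen{m,m'}\ge\abs{m'}^2-\delta$, whence $\abs{m-m'}^2\le2\delta$.

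Let $J$ and $r$ be as in Theorem~\ref{T:hom}. Any two points of $J$ differ by
less than $\frac\pi2$. Write $\sF=\sF(\Ss^{n+1};\cot J)$, and represent the
principal radii of its elements by numbers in $J$. Let $\sR\subset\sF$ consist
of the immersions whose principal radii all equal $r$.

\begin{lem}[round spheres]\label{L:round}
The map $\Psi$ is a homeomorphism onto $\sR$.
\end{lem}

\begin{proof}
The Gauss map of $\iota_r$ is $p\mapsto-\cos r\,p-\sin r\,e$, so $\iota_r\in\sR$
and its translate by $r$ is the constant $-e$. As $\iota_r$ commutes with
$\SO_{n+1}$, the map $\Psi$ is well defined and continuous, with values in
$\sR$.

If $f\in\sR$, then $f_r$ is a constant $c$, by \eqref{E:dft}. Choose
$Q\in\SO_{n+2}$ with $Q(-e)=c$. Since $f$ immerses $\Ss^n$ in the hypersphere of
radius $r$ about $c$, we have $f=Q\circ\iota_r\circ g$ for a unique local
diffeomorphism $g$ of $\Ss^n$, which must be a diffeomorphism. It preserves
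orientation, because the Gauss maps of $f$ and $Q\circ\iota_r$ both point
towards $c$. The class $[Q,g]$ does not depend on the choice of $Q$, and locally
$Q$ can be chosen continuously in $c$. This gives a continuous inverse of
$\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
We show that \eqref{E:H} is a strong deformation retraction of $\sF$ onto $\sR$.

\smallskip\noindent\emph{Step 1: $H$ is well defined, continuous and
equivariant.}
For $f\in\sF$, let
\[
X_f=\{f_\rho(p):\ p\in\Ss^n,\ \rho\text{ is a principal radius at }p\}.
\]
The ordered principal radii are continuous in $(f,p)$, so $X_f$ is compact and
depends continuously on $f$. The interval $J(f)\subset J$ is compact, hence
shorter than $\frac\pi2$, and Lemma~\ref{L:translate} places $X_f$ in an open
hemisphere. Put $c=c_f=c(X_f)$.

From now on let $u=f_r$ and $v=f_{r+\pi/2}$; the map $u$ need not be an
immersion. Let $\xi$ be a principal direction of $f$ with radius $\rho$, and put
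$\lambda=\tan(\rho-r)$. Since $\abs{\rho-r}<\frac\pi2$, formula \eqref{E:dft}
and the choice of $c$ give
\begin{equation}\label{E:data}
dv(\xi)\ne0,\qquad du(\xi)=-\lambda\,dv(\xi),\qquad
\gen{u+\lambda v,c}=\frac{\gen{f_\rho,c}}{\cos(\rho-r)}>0.
\end{equation}
The last inequality rules out $u=-c$. So $w=u+sc$ vanishes nowhere, for any
$s\in[0,1]$. Thus \eqref{E:H} defines a smooth map $H_s(f)$, which is continuous
in $(s,f)$ and satisfies $H_s(Q\circ f)=Q\circ H_s(f)$ for $Q\in\SO_{n+2}$.

\smallskip\noindent\emph{Step 2: $H_s$ moves every principal radius towards
$r$.}
Put $y=w/\abs w^2$, and let $Rx=x-2\gen{x,w}y$ be the reflection in $w^\perp$.
Define two orthonormal pairs of maps by
\[
\tilde u=-Ru,\qquad\tilde v=Rv,\qquad
\tilde f=\cos r\,\tilde u-\sin r\,\tilde v,\qquad
\tilde\nu=\sin r\,\tilde u+\cos r\,\tilde v.
\]
Then $\tilde f=-Rf_{2r}=H_s(f)$. As $2\gen{u,w}=\abs w^2+1-s^2$, we have
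\[
\tilde u=sc+(1-s^2)y,\qquad\tilde v=v-2\gen{v,w}y.
\]
Differentiate, using $dy=R\,du/\abs w^2$, $\gen{v,dw}=0$ and
$\gen{v,w}=s\gen{v,c}$:
\[
d\tilde u=\frac{1-s^2}{\abs w^2}\,R\,du,\qquad
d\tilde v=R\,dv-\frac{2s\gen{v,c}}{\abs w^2}\,R\,du.
\]
Let $D=\abs w^2+2s\lambda\gen{v,c}=1+s^2+2s\gen{u+\lambda v,c}$. By
\eqref{E:data} we have $D\ge1$ and
\[
d\tilde v(\xi)=\frac D{\abs w^2}\,R\,dv(\xi),\qquad
d\tilde u(\xi)=-\frac{1-s^2}D\,\lambda\,d\tilde v(\xi).
\]
Since $0\le(1-s^2)/D\le1$, there is a number $\tilde\rho$ between $r$ and
$\rho$, hence in $J$, with
\begin{equation}\label{E:radii}
\tan(\tilde\rho-r)=\frac{1-s^2}D\,\tan(\rho-r).
\end{equation}
In terms of $\eta=-d\tilde v(\xi)/\cos(\tilde\rho-r)$, the addition formulas now
give
\[
d\tilde f(\xi)=\sin\tilde\rho\;\eta,\qquad
d\tilde\nu(\xi)=-\cos\tilde\rho\;\eta.
\]
Here $\sin\tilde\rho>0$, and $\eta$ is a nonzero multiple of $R\,df(\xi)$. As
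$\xi$ runs through a principal basis, the vectors $\eta$ are therefore
independent and orthogonal to $Ru$ and $Rv$. So $\tilde f$ is an immersion with
unit normal $\tilde\nu$, and its principal radii for this normal are the numbers
$\tilde\rho$.

\smallskip\noindent\emph{Step 3: Conclusion.}
When $w$ is a multiple of $u$ we have $(\tilde u,\tilde v)=(u,v)$, and so
$(\tilde f,\tilde\nu)=(f,\nu)$. This is the case if $s=0$. By continuity in $s$,
the normal $\tilde\nu$ is then the Gauss map of $H_s(f)$ for every $s$, and
Step~2 shows that $H_s(f)\in\sF$. It is also the case for every $s$ if
$f\in\sR$, since then $u=c$. Finally, $H_1(f)\in\sR$ by \eqref{E:radii}.
Together with Lemma~\ref{L:round}, this proves the theorem.
\end{proof}

\section{Hypersurfaces whose duals lie in a hemisphere}\label{S:dual}

These hypersurfaces are graphs over an equator, and it suffices to flatten them.

\begin{proof}[Proof of Theorem~\ref{T:hom2}]
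A map $h\colon\Ss^n\to\Ss^{n+1}$ which avoids $\pm e$ can be written as
$h=\sin t\,g-\cos t\,e$, with $g=\tau\circ h$ and $t\colon\Ss^n\to(0,\pi)$.
Column operations give
\[
\det\big(dh(\xi_1),\dots,dh(\xi_n),-e,h\big)
=\sin^{n+1}t\,\det\big(dg(\xi_1),\dots,dg(\xi_n),g,e\big).
\]
Hence $h$ is an immersion with $\gen{h^\star,-e}>0$ if and only if $g$ is an
orientation-preserving local diffeomorphism, that is, $g\in\Diff_+(\Ss^n)$. This
condition does not involve $t$.

For $f\in\sH$, the immersion $h=Q_f^{-1}\circ f$ satisfies $\gen{h^\star,-e}>0$,
and in particular avoids $\pm e$. So $g\in\Diff_+(\Ss^n)$. Replacing $t$ by
$(1-s)t+s\frac\pi2$ and composing with $Q_f$ gives a path in $\sH$ from $f$ to
$\bar\Psi\bar\Phi(f)$. Neither this path nor $\bar\Phi(f)$ depends on the choice
of $Q_f$. Both are continuous in $f$, because $Q_f$ can locally be chosen
continuously. Lastly, the dual of $Q\circ\iota_{\pi/2}\circ g$ is the constant
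$Q(-e)$, so $\bar\Phi\bar\Psi$ is the identity.
\end{proof}

\section{Hypersurfaces of spherical space forms}\label{S:forms}

Let $\pr\colon\Ss^{n+1}\to M=\Gamma\backslash\Ss^{n+1}$ be the projection. It
has $\abs{\pi_1(M)}$ sheets.

\begin{proof}[Proof of Theorem~\ref{T:topM}]
Let $\pr_N\colon\hat N\to N$ be the universal cover, and lift $f\circ\pr_N$ to
$\hat f\colon\hat N\to\Ss^{n+1}$. This immersion is complete and has the same
principal radii as $f$. By Theorem~\ref{T:top}, $\hat N$ is diffeomorphic to
$\Ss^n$ and $0\notin J(f)$.

(a) Since $\pr$ is an orientation-preserving local isometry,
$\pr\circ\hat f_t=f_t\circ\pr_N$. If $x$ has $m$ preimages under $f_t$, then the
embedding $\hat f_t$ sends the $m\abs{\pi_1(N)}$ points above them into
$\pr^{-1}(x)$.

(b) Each component of $\pr^{-1}(f(N))$ covers $N$. With the induced orientation,
it is a closed hypersurface of $\Ss^{n+1}$ with the same principal radii as $f$.
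It is simply connected by Theorem~\ref{T:top}, so it accounts for exactly
$\abs{\pi_1(N)}$ of the sheets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:homM}]
A map $\Ss^n\to M$ has a unique lift to $\Ss^{n+1}$ once its value at a base
point has been lifted, and the lift depends continuously on these data. Hence
$\pr_*\colon\sF\to\sF(M;\cot J)$, $f\mapsto\pr\circ f$, is a regular covering
with group $\Gamma$. Both $\Psi$ and $H$ commute with $\Gamma$, so they descend
to the required homeomorphism and deformation retraction.
\end{proof}

Since $\SO_{n+2}$ is path-connected, $\Gamma$ preserves each path-component of
$\sF$. The homotopy sequence of $\pr_*$ therefore gives the other formulation in
\cite{Z}: the map $\pr_*\circ\Psi$ is bijective on $\pi_k$ for $k\ne1$, and
there is an exact sequence
\[
1\to\pi_1\big(\SO_{n+2}\times_{\SO_{n+1}}\Diff_+(\Ss^n)\big)
\to\pi_1\big(\sF(M;\cot J)\big)\to\pi_1(M)\to1.
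\]

\end{document}
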